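\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{obs}
\newenvironment{fact}[1]{\refstepcounter{obs}\label{#1}\begin{itemize}\item[(\theobs)]}{\end{itemize}}
\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\Img}{\operatorname{\mathsf{Im}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cop}{\mathsf{cop}}
\newcommand{\sq}{\mathbin{;}}

\begin{document}

\title[Duality for groups and Dedekind's law]{Duality for groups and Dedekind's law.\\ A completeness theorem for\\ non-abelian algebra}
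\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-dual axioms of Goswami and Janelidze yield the classical homomorphism theorems for group-like structures, but they do not yield all such theorems. We add two self-dual first-order axioms and show that the only thing then missing is Dedekind's modular law for normal subgroups. A universal statement about homomorphisms and subgroups holds in every semi-abelian category if and only if it follows from the self-dual axioms and this law; it holds for abelian groups if and only if it follows from these and the dual law. Both results come from an embedding theorem. We also characterize the semi-abelian categories which obey the duality principle for diagram lemmas, and show that finite-dimensional Hopf algebras form a model of the axioms which is equivalent to its own dual. There, Dedekind's law amounts to cocommutativity.
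\end{abstract}

\maketitle

\section*{Introduction}

This paper proves an embedding theorem and a completeness theorem for an extension of the self-dual theory of homomorphisms developed in \cite{GJ19}. The parts of that theory which we need are recalled below.

\medskip

In \cite{M50}, Mac~Lane drew attention to the fact that many theorems on groups have true duals, while others do not, and sought an axiomatic explanation. For abelian groups the explanation came in two steps. Abelian categories supplied self-dual axioms, and the embedding theorem of Lubkin \cite{Lu60}, Freyd and Heron showed that these axioms prove every diagram lemma which is true for abelian groups. In the non-abelian case, Goswami and Janelidze \cite{GJ19} took the first step. Their five self-dual axioms, whose models are now called \emph{noetherian forms}, hold in every semi-abelian category \cite{JMT02} and give the standard isomorphism theorems and diagram lemmas \cite{GJ19,DGJRV}. The second step cannot be taken with these axioms alone. They have models which are far from group-like, over toposes \cite{JN23} and over topological spaces \cite{DJN26}. Even with the full modular law added, they do not imply the Arguesian identity for normal subgroups, which holds in all group-like structures. So it remains to find out what all the homomorphism theorems are, and exactly what prevents us from dualizing them.

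We answer both questions. To the five axioms we add two more, which are again self-dual and are written in the same first-order language. They ask for ``biproducts'' and for ``diagonal subgroups''. Next to them we place one classical fact that is not self-dual, \emph{Dedekind's law}: the modular equality
$$A\vee(B\wedge C)=(A\vee B)\wedge C\qquad(A\subseteq C)$$
holds whenever $A$ or $B$ is normal. Our main result, Theorem~\ref{thmE}, says that a small model of the seven axioms
\begin{itemize}
\item embeds in a certain fixed semi-abelian variety if and only if it satisfies Dedekind's law;
\item embeds in the dual of that variety if and only if it satisfies the dual law;
\item embeds in abelian groups if and only if it satisfies both.
\end{itemize}
The embeddings preserve meets, joins, direct images and inverse images. Consequently, the universal statements true in all semi-abelian categories are precisely those that follow from the self-dual axioms and Dedekind's law (Corollary~\ref{corC}). In this sense, Dedekind's law is the only source of asymmetry in the homomorphism theorems of non-abelian algebra.

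We then ask where the duality principle holds outright. A semi-abelian category obeys it for diagram lemmas only if it has the same diagram lemmas as its abelian objects (Theorem~\ref{thmD}). For finite groups, the same thing happens already with lattice identities of normal subgroups (Theorem~\ref{thmN}). On the other hand, finite groups do sit inside a model of the seven axioms which is its own dual, namely that of finite-dimensional Hopf algebras (Theorem~\ref{thmH}).

The closest earlier result is the description of semi-abelian categories in \cite{J14} (see also \cite[Section~5]{GJ19}), where self-dual conditions are supplemented by the requirement that every subgroup be a subobject. Here subgroups need not be subobjects, and neither products nor diagonal morphisms are assumed to exist. All of these are reconstructed from the lattices. Our tools are the allegories of Freyd and Scedrov \cite{FS90}, Barr's use of pro-objects \cite{B86}, and Skryabin's freeness theorem \cite{S07}. Other sources are discussed in the concluding section.

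\section{The language}

As in \cite{GJ19}, the words \emph{group}, \emph{homomorphism} and \emph{subgroup} are primitive terms. The \emph{dual} of a statement is obtained by reversing homomorphisms, reversing inclusions of subgroups, and exchanging direct images with inverse images. We do not use equality between groups. A \emph{noetherian form} is a structure satisfying the following five axioms.

\begin{description}
\item[Axiom 1] Groups and homomorphisms form a category. The subgroups of each group $X$ form a poset $\Sub X$. Each $f\colon X\to Y$ has direct and inverse image maps, functorial in $f$, with $fA\subseteq B$ if and only if $A\subseteq f^{-1}B$.

\item[Axiom 2] Each $\Sub X$ is a lattice with least element $\bot$ and greatest element $\top$. Writing $\Ker f=f^{-1}\bot$ and $\Img f=f\top$, we have $f^{-1}fA=A\vee\Ker f$ and $ff^{-1}B=B\wedge\Img f$.
\end{description}
Subgroups of the form $\Ker f$ are \emph{normal}, and those of the form $\Img f$ are \emph{conormal}.
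\begin{description}
\item[Axiom 3] Each conormal subgroup $S$ is the image of a homomorphism, called an \emph{embedding}, through which every homomorphism with image contained in $S$ factors uniquely. Dually, each normal subgroup is the kernel of a \emph{projection}.

\item[Axiom 4] Every homomorphism $f$ is a projection with kernel $\Ker f$ followed by an embedding with image $\Img f$.

\item[Axiom 5] Normal subgroups are closed under binary joins, and conormal subgroups under binary meets.
\end{description}
A semi-abelian category, with subobjects as subgroups, is a noetherian form in which every subgroup is conormal. We use the following consequences of the axioms, from Section~2, Lemma~3.1 and Lemma~5.1 of \cite{GJ19}, respectively.
\begin{fact}{fBasic}
Direct images preserve joins and inverse images preserve meets. A homomorphism is an embedding exactly when its kernel is $\bot$, a projection exactly when its image is $\top$, and an isomorphism exactly when it is both.
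\end{fact}
\begin{fact}{fDiamond}
If $n$, $r$ and $p=xn=yr$ are projections and $\Ker p=\Ker n\vee\Ker r$, then $y^{-1}xS=rn^{-1}S$ for every subgroup $S$ of the domain of $x$.
\end{fact}
\begin{fact}{fRestricted}
For $A\subseteq C$, the equality $A\vee(B\wedge C)=(A\vee B)\wedge C$ holds when $B$ is normal and $C$ is conormal, and also when $A$ is normal and $B$ is conormal.
\end{fact}
The two laws that concern us arise by deleting from (\ref{fRestricted}) either the assumptions of conormality or those of normality.
\begin{description}
\item[Dedekind's law] If $A\subseteq C$, and $A$ or $B$ is normal, then $A\vee(B\wedge C)=(A\vee B)\wedge C$.

\item[The dual law] If $A\subseteq C$, and $B$ or $C$ is conormal, then the same equality holds.
\end{description}
By (\ref{fRestricted}), Dedekind's law holds in every semi-abelian category. The dual law fails for ordinary groups, since their subgroup lattices need not be modular.

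By a \emph{universal statement} we mean one which begins ``for all groups, homomorphisms and subgroups arranged in a given finite diagram'' and continues with a Boolean combination of
\begin{itemize}
\item equalities between parallel composites of homomorphisms, including identities;
\item inclusions between subgroups built from the given ones by means of $\bot$, $\top$, $\wedge$, $\vee$, direct images and inverse images.
\end{itemize}
A hypothesis that $A$ is normal or conormal can be expressed by adding to the diagram a homomorphism with kernel or image $A$. So the two laws above are universal statements, as are the usual diagram lemmas. The assertion that a zigzag induces a homomorphism or an isomorphism can also be expressed in this way, by the criteria in \cite[Section~3]{GJ19}. This covers the isomorphism theorems and the Snake Lemma.

A \emph{representation} of one noetherian form in another is a faithful functor $M$ together with injective maps $\Sub X\to\Sub MX$ which preserve $\bot$, $\top$, $\wedge$, $\vee$, direct images and inverse images. It preserves and reflects each of the equalities and inclusions above, and so:
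\begin{fact}{fTransfer}
If a universal statement holds in a noetherian form, then it holds in every noetherian form which has a representation in that one.
\end{fact}

\section{Two further axioms and their first consequences}

A \emph{biproduct} of groups $X_1$ and $X_2$ is a group $G$ with homomorphisms $e_i\colon X_i\to G$ and $p_i\colon G\to X_i$ such that
$$p_1e_1=1,\qquad p_2e_2=1,\qquad \Ker p_1=\Img e_2,\qquad \Ker p_2=\Img e_1.$$
This notion is self-dual, with $e_i$ dual to $p_i$. A biproduct need be neither a product nor a sum. Such diagrams, and the monoidal structure they can give rise to, were studied by van Niekerk \cite{vN19}; the next axiom is a variant of his notion of a biproduct.

\begin{description}
\item[Axiom 6] Any two groups have a biproduct. In every biproduct, $e_1,e_2$ are jointly epimorphic and $p_1,p_2$ are jointly monomorphic. Given biproducts $G$ of $X_1,X_2$ and $G'$ of $X_1',X_2'$, and homomorphisms $f_i\colon X_i\to X_i'$, there is a homomorphism $h\colon G\to G'$ with $he_i=e_i'f_i$ and $p_i'h=f_ip_i$ for $i=1,2$.
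\end{description}
The homomorphism $h$ is unique. We write $G=X_1\otimes X_2$ and $h=f_1\otimes f_2$. Uniqueness makes $\otimes$ functorial, and in particular any two biproducts of the same groups are isomorphic, compatibly with their structure maps.

Since $p_1\Img e_1=\top$, Axiom~2 gives $\Img e_1\vee\Img e_2=\top$. This and its dual yield:
\begin{fact}{fTensor}
$\Img(f\otimes g)=e_1'\Img f\vee e_2'\Img g$ and $\Ker(f\otimes g)=p_1^{-1}\Ker f\wedge p_2^{-1}\Ker g$.
\end{fact}
Likewise $p_1^{-1}A=p_1^{-1}p_1e_1A=e_1A\vee\Img e_2$. Applying $f\otimes1$ to this, we get:
\begin{fact}{fCylinder}
$(f\otimes 1)p_1^{-1}A=(p_1')^{-1}fA$.
\end{fact}

Next we check associativity. Let $e_i,p_i$ be the structure maps of $X\otimes Y$, and $u_i,q_i$ those of $(X\otimes Y)\otimes Z$. By (\ref{fTensor}) and Axiom~2,
$$\Ker(p_2\otimes1)=q_1^{-1}\Img e_1\wedge\Img u_1=u_1u_1^{-1}q_1^{-1}\Img e_1=\Img(u_1e_1),$$
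and dually $\Img(e_2\otimes 1)=\Ker(p_1q_1)$. So $u_1e_1$, $e_2\otimes1$, $p_1q_1$ and $p_2\otimes1$ make $(X\otimes Y)\otimes Z$ a biproduct of $X$ and $Y\otimes Z$. The resulting maps to and from $X$, $Y$ and $Z$ are the same as before. The definition of a biproduct is also symmetric in its two factors, so induction gives:
\begin{fact}{fCoherence}
Any two iterated biproducts of a finite non-empty family of groups, in any order and bracketing, are isomorphic compatibly with the maps to and from the members of the family. The maps to the members are jointly monomorphic, so this isomorphism is unique.
\end{fact}

In a biproduct, $\Ker(p_2e_1)=\top$. Hence the subgroup $\top$ of any group is normal, and the codomain $O$ of the corresponding projection has only one subgroup. For any $X$, the biproduct $O\otimes X$ provides homomorphisms $O\to X$ and $X\to O$. Its projection $p_2$ has kernel $\Img e_1=\bot$. Thus, if there are any groups at all:
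\begin{fact}{fTrivial}
There is a group $O$ with exactly one subgroup. It has homomorphisms to and from every group $X$, and $p_2\colon O\otimes X\to X$ is an isomorphism, natural in $X$.
\end{fact}

In ordinary group theory $X\times X$ contains the diagonal subgroup. We cannot ask for a homomorphism $X\to X\otimes X$ having it as its image, since the dual request would make $X$ abelian. We can, however, ask for the subgroup.
\begin{description}
\item[Axiom 7] For every group $X$ there are a group $X'$ and a subgroup $D$ of $X'\otimes X$ such that
$$p_2D=\top\qquad\text{and}\qquad e_2^{-1}D=\bot,$$
and such that, for each $Y$, a homomorphism $f\colon X\to Y$ is determined by $(1\otimes f)D$, and a homomorphism $g\colon Y\to X$ is determined by $(1\otimes g)^{-1}D$.
\end{description}
We call $D$ a \emph{diagonal} for $X$. The two equalities are dual to each other, and so are the last two conditions. The freedom to take $X'\neq X$ will be needed for Hopf algebras.

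\begin{fact}{fSemi}
Every semi-abelian category satisfies Axioms 1--7.
\end{fact}
Indeed, a product is a biproduct. Conversely, for any biproduct $G$, the morphism $\langle p_1,p_2\rangle\colon G\to X_1\times X_2$ has trivial kernel and its image contains both factors, so it is an isomorphism. This gives Axiom~6. In Axiom~7 take $X'=X$ and the usual diagonal; the subgroups mentioned there are then the graphs of $f$ and $g$.

\section{Relations and the reconstruction of subobjects}\label{secR}

Throughout this section we assume Axioms 1--7 and Dedekind's law. Our aim is to turn all subgroups into subobjects in a regular category. First we note:
\begin{fact}{fFrobenius}
$f(A\wedge f^{-1}B)=fA\wedge B$.
\end{fact}
Both sides lie in $\Img f$, so by Axiom~2 it is enough to compare their inverse images. These are $\Ker f\vee(A\wedge f^{-1}B)$ and $(\Ker f\vee A)\wedge f^{-1}B$, which are equal by Dedekind's law.

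It will help to name the factors of a biproduct by variables. A \emph{context} is a finite non-empty set $I$ of variables, each of which has a group as its type. Let $G_I$ be the biproduct of the types, with structure maps $e_x$ and $p_x$ for $x\in I$, and put $E_x=\Img e_x$. For non-empty $J\subsetneq I$, (\ref{fCoherence}) shows that $G_I$ is a biproduct of $G_J$ and $G_{I\setminus J}$. So there is a projection $G_I\to G_J$ with kernel $\bigvee_{x\notin J}E_x$, and it is the only homomorphism commuting with the $p_x$ for $x\in J$. We regard a subgroup of $G_J$ as a subgroup of $G_I$ by taking its inverse image, and we call this \emph{enlarging the context}. We write $\exists x$ for the direct image along $G_I\to G_{I\setminus\{x\}}$. By (\ref{fCoherence}), variables may be renamed bijectively. The following rules hold:
\begin{fact}{fRules}
Enlarging the context is injective, preserves $\top$ and $\wedge$, and commutes with $\exists x$. Moreover, $\varphi\subseteq\exists x\,\varphi$ and $\exists x\exists y\,\varphi=\exists y\exists x\,\varphi$. If $\psi$ comes from a context without $x$, then $\exists x(\varphi\wedge\psi)=(\exists x\,\varphi)\wedge\psi$.
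\end{fact}
That $\exists x$ commutes with adding a new variable $w$ is (\ref{fDiamond}) for the projections with kernels $E_x$, $E_w$ and $E_x\vee E_w$. The last rule is (\ref{fFrobenius}), and the others follow from Axioms 1 and 2. Note that we have no rule for identifying two variables, and we will not use one.

A \emph{relation} $R$ from $X$ to $Y$ is a subgroup of $X\otimes Y$. For distinct variables $x,y$ of types $X,Y$, we write $R(x,y)$ for the corresponding subgroup in any context containing them. Define the converse and the composite by
$$R^\circ(y,x)=R(x,y),\qquad (R\sq S)(x,z)=\exists y\,\big(R(x,y)\wedge S(y,z)\big).$$
By (\ref{fRules}), both bracketings of $R\sq S\sq T$ equal $\exists y\exists z\,(R(x,y)\wedge S(y,z)\wedge T(z,w))$, so composition is associative. It is monotone, and the converse is an involution which preserves meets and reverses composites. Furthermore,
$$R(x,y)\wedge S(y,z)\wedge T(x,z)\subseteq R(x,y)\wedge\exists z\big(T(x,z)\wedge S(y,z)\big)\wedge S(y,z),$$
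and applying $\exists y$ gives
\begin{fact}{fModular}
$(R\sq S)\wedge T\subseteq(R\wedge(T\sq S^\circ))\sq S$.
\end{fact}

\begin{lemma}\label{lemI}
If $D$ is a diagonal for $X$, then $\delta_X=D^\circ\sq D$ is a two-sided identity for the composition of relations. As a subgroup of $X\otimes X$, it satisfies $p_1\delta_X=\top$ and $e_2^{-1}\delta_X=\bot$.
\end{lemma}

\begin{proof}
Let $R$ be a relation from $X$ to $Z$. Work in the context $\{u,x,z\}$ with types $X',X,Z$, and put $\varphi=D(u,x)\wedge R(x,z)$. In this context $\exists x\,\varphi=\varphi\vee E_x$, by Axiom~2. The subgroup $E_x$ is normal, and $E_x\wedge D(u,x)=e_xe_2^{-1}D=\bot$. So Dedekind's law gives
$$D(u,x)\wedge\exists x\,\varphi=\varphi\vee\big(E_x\wedge D(u,x)\big)=\varphi.$$
Since $\exists u\,D(u,x)=\top$, it follows that
$$(D^\circ\sq(D\sq R))(x,z)=\exists u\big(D(u,x)\wedge\exists x\,\varphi\big)=\exists u\,\varphi=R(x,z).$$
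Thus $\delta_X$ is a left identity. It equals its own converse, so it is also a right identity.

The equality $\delta_X\sq\top=\top$ says that $p_1\delta_X=\top$. In a context $\{z,x,y\}$ with all types $X$ we have $\bot(z,x)\wedge\delta_X(x,y)=E_y\wedge\delta_X(x,y)=e_ye_2^{-1}\delta_X$. Applying $\exists x$ and then $p_y$, and using $\bot\sq\delta_X=\bot$, we get $e_2^{-1}\delta_X=\bot$.
\end{proof}

Groups and relations therefore form an \emph{allegory} in the sense of \cite{FS90}: a category with monotone composition, with meets in its hom-sets, and with a converse as above satisfying (\ref{fModular}). A relation $R$ is called a \emph{map} when $\delta\subseteq R\sq R^\circ$ and $R^\circ\sq R\subseteq\delta$. For a homomorphism $f\colon X\to Y$, put $\bar f=(1\otimes f)\delta_X$.

\begin{lemma}\label{lemG}
We have $R\sq\bar f=(1\otimes f)R$ and $S\sq\bar f^{\,\circ}=(1\otimes f)^{-1}S$ whenever these are defined. Each $\bar f$ is a map, and $f\mapsto\bar f$ is a faithful functor.
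\end{lemma}

\begin{proof}
Let $h\colon G_{\{z,w,x\}}\to G_{\{z,w,y\}}$ be $1\otimes1\otimes f$. By (\ref{fCylinder}) and (\ref{fFrobenius}), for relations of the appropriate types,
\begin{align*}
h\big(R(z,w)\wedge T(w,x)\big)&=R(z,w)\wedge((1\otimes f)T)(w,y),\\
h\big(T(z,x)\wedge((f\otimes1)^{-1}U)(x,w)\big)&=((1\otimes f)T)(z,y)\wedge U(y,w).
\end{align*}
Take $T=\delta_X$. Applying $\exists w$ to the first line gives $(1\otimes f)R=R\sq\bar f$. Applying $\exists y$ to the second gives $(f\otimes 1)^{-1}U=\bar f\sq U$, and taking converses gives the other formula in the statement.

It follows that $\bar f\sq\bar g=\overline{gf}$, and that
$$\bar f\sq\bar f^{\,\circ}=(1\otimes f)^{-1}(1\otimes f)\delta_X\supseteq\delta_X,\qquad \bar f^{\,\circ}\sq\bar f=(1\otimes f)(1\otimes f)^{-1}\delta_Y\subseteq\delta_Y.$$
Finally, $\bar f$ determines $D\sq\bar f=(1\otimes f)D$, and hence $f$, by Axiom~7.
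\end{proof}

\begin{lemma}\label{lemT}
The projections of $G=X\otimes Y$ satisfy $\bar p_1^{\,\circ}\sq\bar p_2=\top$ and $(\bar p_1\sq\bar p_1^{\,\circ})\wedge(\bar p_2\sq\bar p_2^{\,\circ})=\delta_G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemG}, $\bar p_1^{\,\circ}\sq\bar p_2=(1\otimes p_2)(1\otimes p_1)^{-1}\delta_X$. This subgroup of $X\otimes Y$ contains $(1\otimes p_2)\Ker(1\otimes p_1)$, and hence contains the second factor. Its direct image in the first factor is the same as that of $\delta_X$, which is $\top$. So it equals $\top$, by Axiom~2.

Now let $E$ be the second factor of $G\otimes G$, and let $K_i=\Ker(1\otimes p_i)$. By (\ref{fTensor}), $K_i\subseteq E$ and $K_1\wedge K_2=\bot$. By Lemma~\ref{lemI}, $\delta_G\vee E=\top$ and $\delta_G\wedge E=\bot$. By Lemma~\ref{lemG}, the meet in the statement is $T=(\delta_G\vee K_1)\wedge(\delta_G\vee K_2)$. As $K_i$ is normal, Dedekind's law gives $(K_i\vee\delta_G)\wedge E=K_i$, so $T\wedge E=\bot$. As $E$ is normal, it also gives
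\[T=(\delta_G\vee E)\wedge T=\delta_G\vee(E\wedge T)=\delta_G.\qedhere\]
\end{proof}

We now quote a result from \cite[\S\S2.14--2.16]{FS90}. Suppose that a small allegory has an object $O$ whose identity is its largest endomorphism and to which every object has a map. Suppose also that the largest relation between any two objects exists and is \emph{tabulated} by a pair of maps, which means that the two equalities of Lemma~\ref{lemT} hold. Then the allegory obtained by splitting the relations contained in identities is the allegory of relations of a small regular category $\CC$, whose morphisms are its maps. In $\CC$, the object $O$ is terminal, the tabulating pairs are product projections, and every object is a subobject of one of the original objects.

\begin{theorem}\label{thmR}
Every small non-empty model of Axioms 1--7 and Dedekind's law has a faithful functor to a small pointed regular category $\CC$ which takes biproducts to products and identifies the subgroups of each group with its subobjects in $\CC$, compatibly with direct and inverse images. Moreover, subobjects in $\CC$ have binary joins, and
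\begin{equation}\tag{$*$}\label{eqStar}
h^{-1}hS=S\vee\Ker h
\end{equation}
for every morphism $h$ of $\CC$ and every subobject $S$ of its domain.
\end{theorem}

\begin{proof}
The quoted result applies, by (\ref{fTrivial}) and the three lemmas. Subobjects of $X$ in $\CC$ are relations from $O$ to $X$, and their direct and inverse images along $\bar f$ are obtained by composing with $\bar f$ and $\bar f^{\,\circ}$. By (\ref{fTrivial}) and Lemma~\ref{lemG}, these are the subgroups of $X$ with their original direct and inverse images. Since every object of $\CC$ is a subobject of a group, subobjects in $\CC$ have binary joins.

A homomorphism $O\to X$ has image $\bot$, so it factors through every subobject of $X$. Thus $O$ has a morphism to every object of $\CC$. Two such morphisms coincide, since their equalizer is the only subobject of $O$. Hence $O$ is a zero object.

Let $h\colon A\to B$ be a morphism of $\CC$, where $A$ and $B$ are subobjects of groups $X$ and $Y$. Composing $h$ with $B\to Y$ changes neither side of (\ref{eqStar}), so we may take $B=Y$. The graph of $h$ identifies $A$ with a subgroup $R$ of $X\otimes Y$, and $h$ with the restriction of $p_2$. For $S\subseteq R$, Dedekind's law gives
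\[h^{-1}hS=(S\vee\Ker p_2)\wedge R=S\vee(\Ker p_2\wedge R)=S\vee\Ker h.\qedhere\]
\end{proof}

\section{Elements and a completeness theorem}\label{secE}

By a \emph{protoring} we will mean a set with a constant $0$ and binary operations $+$, $-$ and $\cdot$ subject only to
$$x-x=0,\qquad (x-y)+y=x,\qquad 0\cdot0=0.$$
Here $\{0\}$ is a subalgebra, and the first two identities make this variety semi-abelian \cite{BJ03}. Groups, loops and rings all give examples. The operation $\cdot$ will serve to generate joins.

Let $\CC$ be as in Theorem~\ref{thmR}. To equip its objects with elements and operations we work in the category $\PP=\mathrm{Lex}(\CC,\mathbf{Set})^{\op}$ of pro-objects of $\CC$. It is pointed, complete and cocomplete, and it contains $\CC$ as a full subcategory, the inclusion preserving finite limits and regular epimorphisms. It is regular by a theorem of Barr \cite{B86} (see also \cite{Jac18}). Since its dual is locally finitely presentable, we also have:
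\begin{fact}{fPro}
Every morphism of $\PP$ is a cofiltered limit of morphisms of $\CC$. For $X$ in $\CC$, the functor $\Hom(-,X)$ turns cofiltered limits into colimits. Cofiltered limits commute with finite colimits, so a cofiltered limit of regular epimorphisms is a regular epimorphism.
\end{fact}
Taking the limit of the finite fibre products over $P$ of a family of pullbacks, we deduce:
\begin{fact}{fLift}
Given a set of morphisms $P\to W_j$ and regular epimorphisms $Z_j\to W_j$, there is a regular epimorphism $Q\to P$ such that each composite $Q\to W_j$ lifts to $Z_j$.
\end{fact}

Let $g$ and $k$ be morphisms of $\PP$ with codomain $W$. Say that $g$ \emph{covers} $k$ if the following holds for every $w\colon W\to X$ with $X$ in $\CC$ and every subobject $S$ of $X$ in $\CC$: when $wg$ factors through $S$, so does $wk$. This is the case, for instance, if $ke$ factors through $g$ for some regular epimorphism $e$.

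\begin{lemma}\label{lemP}
Let $g\colon Z\to W$ and $p\colon W\to Y$ be morphisms of $\PP$. If $pg$ is a regular epimorphism and $g$ covers the kernel of $p$, then $g$ is a regular epimorphism.
\end{lemma}

\begin{proof}
We first show that $g$ covers $1_W$. Suppose that $wg$ factors through $S$. Write $p$ as a cofiltered limit of morphisms $p_i\colon W_i\to Y_i$ of $\CC$, with limit projections $\pi_i\colon W\to W_i$ and $\rho_i\colon Y\to Y_i$. The kernel of $p$ is the limit of the kernels of the $p_i$, and $w$ maps it into $S$. So by (\ref{fPro}) there is an $i$ such that $w=w_i\pi_i$ and $T=w_i^{-1}S$ contains $\Ker p_i$. Now $\pi_ig$ factors through $T$, so $\rho_ipg$ factors through $p_iT$. As $pg$ is a regular epimorphism, $\rho_i$ factors through $p_iT$, and hence so does $p_i\pi_i=\rho_ip$. Thus $\pi_i$ factors through $p_i^{-1}p_iT$, which is $T$ by (\ref{eqStar}). So $w$ factors through $S$.

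Now write $g$ as a cofiltered limit of morphisms $Z_i\to V_i$ of $\CC$, with images $S_i$. By what we have shown, each projection $W\to V_i$ factors through $S_i$. So the monomorphism $\lim S_i\to W$ is invertible, and $g$ is the limit of the regular epimorphisms $Z_i\to S_i$.
\end{proof}

The elements of $X$ will be morphisms into $X$ from the terms of a tower
$$\cdots\longrightarrow P_2\longrightarrow P_1\longrightarrow P_0$$
of regular epimorphisms. Given such a tower, put $P_n=0$ for $n<0$, and
$$C_n=P_n+P_n,\qquad T_n=P_{n+1}+P_n,\qquad K_n=\Ker(\nabla\colon C_n\to P_n),$$
where $\nabla$ is the codiagonal. We write $\iota_1,\iota_2$ for coproduct injections. The letter $t$ stands for all morphisms of the tower, their composites, and the morphisms they induce between the $C_n$, the $T_n$ or the $K_n$. For $n\geq0$, let $J_n$ be the set of triples $j=(A_j,B_j,x_j)$, where $A_j$ and $B_j$ are subobjects of an object of $\CC$ and $x_j$ is a morphism $P_n\to A_j\vee B_j$. For $n<0$, let $J_n$ be empty.

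\begin{lemma}\label{lemW}
There is a tower as above, in which $P_0$ is the product of all objects of $\CC$, together with morphisms
$$\alpha_n\colon P_{n+1}\to K_n,\qquad \theta_n\colon P_{n+2}\to T_n,\qquad \mu_n\colon P_{n+1}\to C_n$$
commuting with $t$, such that for all $n$:
\begin{itemize}
\item[(a)] $\langle t,\alpha_n\rangle\colon P_{n+1}\to P_n\times_{K_{n-1}}K_n$ is a regular epimorphism;
\item[(b)] $d_n\theta_n=\iota_1t$, where $d_n=[\alpha_n,\iota_2]\colon T_n\to C_n$;
\item[(c)] $P_{n+1}$ is a product $Q_{n+1}\times\prod_{j\in J_n}(A_j\times B_j)$, and $t\colon P_{n+1}\to P_n$ factors through the projection to $Q_{n+1}$;
\item[(d)] $[a_j,b_j]\mu_{n+1}=x_jt$ for $j\in J_n$, where $a_j,b_j\colon P_{n+1}\to A_j\vee B_j$ are given by the projections to $A_j$ and $B_j$;
\item[(e)] for every regular epimorphism $X\to Y$ of $\CC$ and every $y\colon P_n\to Y$, the composite $yt\colon P_{n+1}\to Y$ lifts to $X$.
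\end{itemize}
\end{lemma}

\begin{proof}
The required morphisms with domain $P_0$ have zero codomain, so there is nothing to choose at the start. Let $n\geq0$. Suppose that the $P_m$ with $m\leq n$ and the morphisms out of them have been constructed, and that they satisfy the conditions in which only they occur. We claim that the following are regular epimorphisms:
\begin{align*}
g_1&=\langle t,\nabla\rangle\colon C_n\to C_{n-1}\times_{P_{n-1}}P_n,\\
g_2&=\langle t,d_{n-1}\rangle\colon T_{n-1}\to T_{n-2}\times_{C_{n-2}}C_{n-1},\\
g_3&=\langle t,([a_j,b_j])_j\rangle\colon C_n\to C_{n-1}\times\textstyle\prod_{j\in J_{n-1}}(A_j\vee B_j).
\end{align*}
In each case the first component is a coproduct of regular epimorphisms. So by Lemma~\ref{lemP} it suffices to show that $g_i$ covers the kernel of the first projection. Write $N_m$ for the kernel of $t\colon P_m\to P_{m-1}$.

For $g_1$, the kernel is $N_n$, and it factors through $g_1$ by way of $\iota_1$.

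For $g_2$, the kernel is $N=\Ker(t\colon C_{n-1}\to C_{n-2})$. The composite of $N_n+N_{n-1}\to T_{n-1}$ with $g_2$ factors through it by a morphism $g\colon N_n+N_{n-1}\to N$, and it is enough to show that $g$ is a regular epimorphism. The codiagonal restricts to $p\colon N\to N_{n-1}$, and $pg=[0,1]$ is a split epimorphism. The kernel of $p$ is $L=\Ker(t\colon K_{n-1}\to K_{n-2})$. On the summand $N_n$, the morphism $g$ is the restriction $N_n\to L$ of $\alpha_{n-1}$. This restriction is a regular epimorphism, being the pullback of $\langle t,\alpha_{n-1}\rangle$ along the kernel of the projection $P_{n-1}\times_{K_{n-2}}K_{n-1}\to P_{n-1}$. So Lemma~\ref{lemP} applies to $g$ and $p$.

For $g_3$, the kernel is $K=\prod_j(A_j\vee B_j)$. By (c), the inclusions of $A_j$ and of $B_j$ in the $j$-th factor of $K$ factor through $g_3$, by way of $\iota_1$ and $\iota_2$ respectively. Suppose that $wg_3$ factors through $S$. Then $w$ maps all $A_j$ and $B_j$ into $S$. By (\ref{fPro}), the restriction of $w$ to $K$ factors through the projection to a finite subproduct. By (\ref{eqStar}), a finite product in $\CC$ is the join of its factors, so this subproduct is the join of its subobjects $A_j$ and $B_j$. Hence $w$ maps $K$ into $S$. This proves the claim.

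The pullback of $g_1$ along the kernel of the second projection is $t\colon K_n\to K_{n-1}$. So this morphism is a regular epimorphism, and therefore so is the projection from $R=P_n\times_{K_{n-1}}K_n$ to $P_n$. By (\ref{fLift}), choose a regular epimorphism $Q_{n+1}\to R$ such that, after composition with $Q_{n+1}\to P_n$,
\begin{itemize}
\item $\langle\theta_{n-2},\iota_1t\rangle$, which is well defined by (b), lifts along $g_2$;
\item $\langle\mu_{n-1},(x_jt)_j\rangle$ lifts along $g_3$;
\item each $y$ in (e) lifts along each $X\to Y$ in (e).
\end{itemize}
Define $P_{n+1}$ by (c). Its projection to $Q_{n+1}$ is a split epimorphism, since $\PP$ is pointed. Composing this projection with the first two lifts gives $\theta_{n-1}$ and $\mu_n$. Composing it with $Q_{n+1}\to R$ gives $\langle t,\alpha_n\rangle$. The conditions involving the new morphisms hold by construction.
\end{proof}

\begin{theorem}[Embedding Theorem]\label{thmE}
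A small model of Axioms 1--7 has a representation
\begin{itemize}
\item[(i)] in the form of protorings if and only if it satisfies Dedekind's law;
\item[(ii)] in the dual of that form if and only if it satisfies the dual law;
\item[(iii)] in the form of abelian groups if and only if it satisfies both laws.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by (\ref{fTransfer}), and (ii) is dual to (i). Assume that the model is non-empty and satisfies Dedekind's law. Take $\CC$ from Theorem~\ref{thmR} and the tower from Lemma~\ref{lemW}, and for $X$ in $\CC$ put
$$MX=\colim_n\Hom(P_n,X).$$
The functor $M$ preserves finite limits, and by (e) it takes regular epimorphisms to surjections. So it preserves $\bot$, $\top$, meets, direct images and inverse images. For a subobject $A$ of $X$, the projection $P_0\to A$ defines an element of $MA$ whose representatives $P_n\to P_0\to A$ are regular epimorphisms. Hence $MA\subseteq MB$ implies $A\subseteq B$. Taking $A=X$, we also see that $M$ is faithful.

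Let $0\in MX$ be given by the zero morphism. For $x,y\colon P_n\to X$ and $u\colon P_{n+1}\to X$, put
$$x-y=[x,y]\alpha_n,\qquad u+y=[u,y]\theta_n,\qquad x\cdot y=[x,y]\mu_n.$$
These formulas are compatible with $t$, so they define operations on $MX$, natural in $X$. Clearly $0\cdot0=0$, and $x-x=0$ because $\alpha_n$ takes values in $K_n$. By (b),
$$(x-y)+y=[x,y]d_n\theta_n=xt,$$
which represents $x$. So $MX$ is a protoring. By (d), each element of $M(A\vee B)$ has the form $a\cdot b$ with $a\in MA$ and $b\in MB$. Thus $M$ preserves joins, and (i) is proved.

Assume now that the dual law holds too, and let $X$ be a group of the model. In $X\otimes X\otimes X$, let $S$ and $T$ be the subgroups which are the images in $\CC$ of $\langle1,0,1\rangle$ and $\langle0,1,1\rangle$. The subgroup $\Ker p_1$ is conormal and contains $T$, so
$$(T\vee S)\wedge\Ker p_1=T\vee(S\wedge\Ker p_1)=T.$$
As $T\wedge\Ker p_2=\bot$, the projection $M(S\vee T)\to MX\times MX$ to the first two coordinates has trivial kernel. Its image contains both factors, so it is bijective. Therefore $M(S\vee T)$ is the graph of a homomorphism $m\colon MX\times MX\to MX$ with $m(x,0)=x=m(0,x)$.

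An object of a semi-abelian category which admits such an $m$ is called \emph{abelian}. It is known that $m$ is then unique and is an abelian group operation, that all morphisms between abelian objects preserve it, and that subobjects of abelian objects are abelian \cite{BB04}. So the subalgebras of $MX$ are subgroups with respect to $m$. The sum $m(U\times V)$ of two subalgebras is again a subalgebra, and hence is their join. Forgetting all operations except $m$ gives a representation in abelian groups.
\end{proof}

\begin{corollary}[Completeness Theorem]\label{corC}
For a universal statement, the following are equivalent:
\begin{itemize}
\item[(i)] it is provable from Axioms 1--7 and Dedekind's law;
\item[(ii)] it holds in every semi-abelian category;
\item[(iii)] it holds for protorings.
\end{itemize}
It is provable from Axioms 1--7, Dedekind's law and the dual law if and only if it holds for abelian groups.
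\end{corollary}

\begin{proof}
We have (i)$\Rightarrow$(ii) by (\ref{fRestricted}) and (\ref{fSemi}), and (ii)$\Rightarrow$(iii) is clear. If (iii) holds, then by Theorem~\ref{thmE} and (\ref{fTransfer}) the statement holds in every small model of the first-order theory in (i). So it is provable, by G\"odel's completeness theorem. The last assertion follows in the same way from Theorem~\ref{thmE}(iii).
\end{proof}

In particular, the theorems which can be dualized have a finite self-dual axiomatization:
\begin{fact}{fBoth}
A universal statement and its dual both hold in all semi-abelian categories if and only if the statement is provable from Axioms 1--7 and the sentence ``Dedekind's law holds or the dual law holds''.
\end{fact}

Axioms 6 and 7 cannot both be dropped from Corollary~\ref{corC}. Congruences of a protoring permute, so its normal subalgebras satisfy the Arguesian identity \cite{Jo53}. On the other hand, Grandis's category of modular lattices and modular connections \cite{G12} satisfies Axioms 1--5 and both laws, with all subgroups normal. Every bounded modular lattice occurs in it as some $\Sub X$, including the lattice of a non-Desarguesian projective plane.

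\section{The duality principle for classical structures}

By a \emph{diagram lemma} we mean a universal statement in which finitely many hypotheses imply one conclusion, each of these being an equality of composites or an exactness condition $\Img f=\Ker g$. The dual of a diagram lemma is a diagram lemma. A semi-abelian category \emph{obeys the duality principle} if the dual of each diagram lemma true in it is also true in it.

The abelian objects of a semi-abelian category $\mathbb{A}$ form an abelian category $\Ab(\mathbb{A})$, closed in $\mathbb{A}$ under finite products, subobjects and quotients \cite{BB04}. So each diagram lemma true in $\mathbb{A}$ is true in $\Ab(\mathbb{A})$.

\begin{theorem}\label{thmD}
A semi-abelian category $\mathbb{A}$ obeys the duality principle if and only if $\Ab(\mathbb{A})$ obeys it and every diagram lemma true in $\Ab(\mathbb{A})$ is true in $\mathbb{A}$.
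\end{theorem}

\begin{proof}
Let $\lambda$ be a diagram lemma true in $\Ab(\mathbb{A})$. Form $\lambda^+$ by adding to its hypotheses, for each node $X$, a biproduct $X\otimes X$ and a morphism $m\colon X\otimes X\to X$ with $me_1=me_2=1$. This is a diagram lemma. The new hypotheses say that the nodes are abelian, so $\lambda^+$ is true in $\mathbb{A}$.

Suppose that $\mathbb{A}$ obeys the duality principle. Then the dual of $\lambda^+$ is true in $\mathbb{A}$. Its additional hypotheses ask for morphisms $d\colon X\to X\otimes X$ with $p_1d=p_2d=1$, and these always exist. So the dual of $\lambda$ is true in $\mathbb{A}$, and hence so is $\lambda$. Thus $\mathbb{A}$ and $\Ab(\mathbb{A})$ have the same diagram lemmas, and $\Ab(\mathbb{A})$ obeys the principle too. The converse is immediate.
\end{proof}

\begin{corollary}\label{corL}
The duality principle holds for non-unitary associative algebras and for Lie algebras over any commutative ring. For a prime $p$ and integers $c\geq1$ and $k\geq2$, it holds for the variety of ordinary groups of nilpotency class at most $c$ and exponent dividing $p^k$ if and only if $c<p$. It fails in every semi-abelian category which receives, from the category of finite groups, a faithful functor preserving exact sequences.
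\end{corollary}

\begin{proof}
Modules over a commutative ring obey the principle, because $\Hom_{\mathbb{Z}}(-,\mathbb{Q}/\mathbb{Z})$ is a faithful exact contravariant endofunctor. The abelian objects among algebras are the modules with zero multiplication. The underlying module functor is faithful, and it preserves and reflects exactness, so Theorem~\ref{thmD} applies. For $c<p$, the Lazard correspondence \cite{L54} gives each group in the variety a natural structure of a $\mathbb{Z}/p^k$-module on the same pointed set, and the same argument applies.

For the negative assertions, consider the following statement: if $G$ is a split extension of $Q$ by $K$, and $C\to G$ is an embedding, where $K$, $Q$, $C$ are abelian and $p$ annihilates $K$ and $Q$, then $p$ annihilates $C$. This is a diagram lemma. Indeed, a zero object is specified by $\Img1=\Ker1$. The sum of endomorphisms $f$ and $g$ of an abelian object is $mu$, where $p_1u=f$ and $p_2u=g$. Annihilation by $p$ is the equality $(p+1)\cdot1=1$. The lemma is true in every abelian category. It fails for the wreath product $G=\mathbb{Z}/p\wr\mathbb{Z}/p$, which has class $p$ and exponent $p^2$, with $C$ cyclic of order $p^2$. A faithful functor preserving exact sequences preserves this counterexample.
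\end{proof}

Ore's approach to group theory retains only the lattices of normal subgroups. These are modular, so one might hope that duality is restored for them. Hutchinson showed that the lattice identities true for modules over a given ring are closed under duality \cite{HC78}. Cz\'edli showed that those true for metabelian groups are not \cite{C94}. For finite groups, Hutchinson's theorem has the following converse. For the rest of this section, groups are ordinary groups.

\begin{theorem}\label{thmN}
Let $\mathcal{X}$ be a class of finite groups closed under subgroups, quotients and finite products. The lattice identities true for normal subgroups of all members of $\mathcal{X}$ are closed under duality if and only if they coincide with those true for the abelian members of $\mathcal{X}$.
\end{theorem}

\begin{proof}
The subgroup lattice of a finite abelian group is self-dual, which gives one implication. For the other, let $\varepsilon$ be an identity in variables $z_j$ which is true for the abelian members; then so is its dual. Let $G\in\mathcal{X}$. If $P$ is a Sylow subgroup of $G$, then $N\mapsto N\cap P$ is a lattice homomorphism on normal subgroups, as one sees by comparing orders. Taken over all primes, these homomorphisms are jointly injective. So it suffices to prove $\varepsilon$ for a nilpotent group $P\in\mathcal{X}$, say of class at most $c$.

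Let $I=\{0,\dots,c\}$. Take new variables $x$ and $y_\omega$, for the proper subsets $\omega$ of $I$, and put
$$a=x\wedge\bigvee_\omega y_\omega,\qquad b=\bigvee_\omega(x\wedge y_\omega).$$
For normal subgroups, $[a,a]\subseteq\bigvee_\omega[x,y_\omega]\subseteq b\subseteq a$, so $a/b$ is abelian. Hence the dual of $\varepsilon$, with each $z_j$ replaced by $(z_j\wedge a)\vee b$, is true throughout $\mathcal{X}$. Dualizing this identity, we find that in any member of $\mathcal{X}$, the identity $\varepsilon$ holds in the interval of normal subgroups between
$$x\vee\bigwedge_\omega y_\omega\qquad\text{and}\qquad\bigwedge_\omega(x\vee y_\omega).$$

We realize the normal subgroup lattice of $P$ as such an interval, using the cube group of Host and Kra \cite{HK05}. Let $\gamma_i$ be the lower central series of $P$, with $\gamma_0=\gamma_1=P$. For $S\subseteq I$ and $g\in P$, let $g^S$ be the function on subsets $\omega\subseteq I$ which equals $g$ when $S\subseteq\omega$, and $1$ otherwise. The groups $B_S=\{g^S\mid g\in\gamma_{|S|}\}$ satisfy $[B_S,B_T]\subseteq B_{S\cup T}$. So their product, taken in order of non-decreasing $|S|$, is a group $B$, and $B\in\mathcal{X}$. Let $x$ and $y_\omega$ be the kernels of the evaluations $B\to P$ at $I$ and at $\omega\neq I$.

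If an element of $B$ is non-trivial and $g^S$ is its first non-trivial factor, then its value at $S$ is $g$. Also $S\neq I$, because $\gamma_{c+1}=1$. Thus $\bigwedge_\omega y_\omega=1$. For $i\notin\omega$, the element $g^{\{i\}}$ lies in $y_\omega$ and has value $g$ at $I$. Thus $x\vee y_\omega=B$. The interval is therefore the normal subgroup lattice of $B/x\cong P$.
\end{proof}

\section{A model which is its own dual}

By Corollary~\ref{corL}, a context which contains finite groups and obeys the duality principle has to be sought outside semi-abelian categories. We now describe one. Fix a field $k$. In this section all Hopf algebras are finite-dimensional over $k$, with comultiplication $\Delta h=h_1\otimes h_2$ and counit $\epsilon$.

Take Hopf algebras and their morphisms as groups and homomorphisms. As subgroups of $H$ take the \emph{left coideal subalgebras}, that is, the subalgebras $K$ with $\Delta K\subseteq H\otimes K$. They form a lattice, in which joins are generated subalgebras and $\bot=k$. Let $fK$ be the set-theoretic image, and let $f^{-1}L$ be the largest subgroup which $f$ maps into $L$. This gives Axiom~1. The subgroups of the group algebra $kG$ of a finite group are the algebras $kS$ with $S$ a subgroup of $G$, so $G\mapsto kG$ is a representation.

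We need one substantial fact, due to Skryabin \cite[Theorem~6.1]{S07}: $H$ is free as a left and as a right module over each of its right coideal subalgebras. The same then holds for left coideal subalgebras, by passing to the Hopf algebra $H^{\cop}$ with the opposite comultiplication. The correspondence in the next lemma is due to Masuoka \cite{Ma92} and Skryabin; we include the proof because we need its naturality.

\begin{lemma}\label{lemH}
There are order-reversing bijections $K\mapsto K^\dagger$ from $\Sub H$ to $\Sub H^*$ such that $K^{\dagger\dagger}=K$, $(fK)^\dagger=(f^*)^{-1}K^\dagger$ and $(f^{-1}L)^\dagger=f^*L^\dagger$. Moreover, $\dim\Ker f\cdot\dim\Img f=\dim H$ for every $f$ with domain $H$.
\end{lemma}

\begin{proof}
Call $K\in\Sub H$ and $L\in\Sub H^*$ \emph{orthogonal} if $\varphi(x)=\varphi(1)\epsilon(x)$ for all $x\in K$ and $\varphi\in L$. This condition is symmetric in $H$ and $H^*$. Let $K^+=\{x\in K\mid\epsilon(x)=0\}$. Then $HK^+$ is a left ideal and a coideal, so its annihilator $K^\dagger$ is a left coideal subalgebra of $H^*$. It is the largest one orthogonal to $K$, since left coideals of $H^*$ are stable under $\varphi\mapsto\varphi(h\,\cdot\,)$. By freeness, $\dim K\cdot\dim K^\dagger=\dim H$. Hence the inclusion $K\subseteq K^{\dagger\dagger}$ is an equality.

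Now $fK$ is orthogonal to $L$ if and only if $K$ is orthogonal to $f^*L$. This gives the first formula for images, and applying it to $f^*$ gives the second. In particular $(\Ker f)^\dagger=\Img f^*$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thmH}
Finite-dimensional Hopf algebras form a model of Axioms 1--7 which is equivalent to its dual. So a sentence of our language is true for them if and only if its dual is true for them.

Any class of them closed under isomorphisms, Hopf subalgebras, quotients, tensor products and $H\mapsto H^{\cop}$ is again a model. It satisfies Dedekind's law if and only if all its members are cocommutative, and the dual law if and only if all its members are commutative.
\end{theorem}

\begin{proof}
Lemma~\ref{lemH} gives the equivalence, so we may argue by duality. Along an injective morphism $m$, inverse images are set-theoretic. Thus $m^{-1}mK=K$ and $mm^{-1}L=L\wedge\Img m$. Dually, $qq^{-1}L=L$ for surjective $q$. Factorizing $f=mq$, we get $ff^{-1}L=L\wedge\Img f$, and Axiom~2 follows by duality. The conormal subgroups are the Hopf subalgebras. They are closed under intersections, and injective morphisms have the universal property of embeddings. These facts and their duals give Axioms 3--5.

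The tensor product is a biproduct, by the dimension formula of Lemma~\ref{lemH}. Conversely, let $G$ be any biproduct of $H$ and $H'$. The same formula gives $\dim G=\dim H\cdot\dim H'$. The algebra morphism $(p_1\otimes p_2)\Delta\colon G\to H\otimes H'$ sends $e_1h$ to $h\otimes1$ and $e_2h'$ to $1\otimes h'$, so it is surjective, and hence bijective. Its inverse $h\otimes h'\mapsto e_1(h)e_2(h')$ is a coalgebra morphism. Thus $G$ is isomorphic to the tensor product, compatibly with the $e_i$, and therefore also with the $p_i$. Axiom~6 follows, since the two factors generate $H\otimes H'$.

For Axiom~7, take
$$D=\{h_2\otimes h_1\mid h\in H\}\subseteq H^{\cop}\otimes H.$$
This is a subalgebra. It is a left coideal, since the comultiplication sends $h_2\otimes h_1$ to $(h_4\otimes h_1)\otimes(h_3\otimes h_2)$. Both projections send $h_2\otimes h_1$ to $h$, so $p_2D=\top$ and $e_2^{-1}D=\bot$. On $(1\otimes f)D$, the projection $p_1$ is surjective and $p_2=fp_1$ as linear maps; so this subgroup determines $f$. Suppose that $g,g'\colon Y\to H$ satisfy $(1\otimes g)^{-1}D=(1\otimes g')^{-1}D$. The elements $g(y_2)\otimes y_1$ form a subgroup of $H^{\cop}\otimes Y$ which $1\otimes g$ maps into $D$. Hence $g(y_2)\otimes g'(y_1)\in D$ for all $y$. Applying the two projections gives $g(y)=g'(y)$.

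A class as in the statement contains all the objects needed in these arguments, so it is a model. If its members are cocommutative, then every left coideal subalgebra is a finite-dimensional subbialgebra, and hence a Hopf subalgebra. Dedekind's law then holds by (\ref{fRestricted}).

Conversely, assume Dedekind's law, and let $\delta=D^\circ\sq D\subseteq H\otimes H$. By Lemma~\ref{lemI}, $p_1\delta=H$. The two projections agree on $D$ as linear maps, so $p_x=p_u=p_y$ on $D(u,x)\wedge D(u,y)$, and therefore $p_1=p_2$ on $\delta$. Given $h\in H$, choose $s\in\delta$ with $p_1s=p_2s=h$. Since $\Delta s\in(H\otimes H)\otimes\delta$, we have
$$(p_1\otimes p_2)\Delta s=(p_1\otimes p_1)\Delta s=\Delta h=(p_2\otimes p_2)\Delta s=(p_2\otimes p_1)\Delta s.$$
The left-hand side is $s$, and the right-hand side is $s$ with its tensor factors exchanged. So $H$ is cocommutative. The last assertion follows by passing to the class of duals. That class has the same closure properties, because the antipode is an isomorphism $H^{\op}\cong H^{\cop}$.
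\end{proof}

\section{Concluding remarks}

Theorem~\ref{thmH} makes all results of \cite{GJ19,DGJRV}, including the Snake Lemma and the $3\times3$ Lemma, available for finite-dimensional Hopf algebras. The isomorphism theorems and the Butterfly Lemma were obtained for them directly by Natale \cite{N15}; see also \cite{CHK17}. It is known that cocommutative Hopf algebras form a semi-abelian category \cite{GSV19}. Theorems \ref{thmE} and \ref{thmH} together show that, for the classes considered here, cocommutativity is also necessary for a representation in such a category.

Recovering algebraic operations from a lattice with enough complements and diagonals is the idea behind von Neumann's coordinatization theorem \cite{vN60}. Hutchinson \cite{H71} used it to construct abelian categories from modular lattices, and his work is the nearest precedent for Theorem~\ref{thmE}(iii). In Section~\ref{secR} the lattices need not be modular, and Dedekind's law takes the place of modularity. The use of direct images as quantifiers goes back to Lawvere \cite{La70}. The passage from such a calculus to a regular category is classical once equality and diagonal morphisms are given \cite{CW87,FS90}. What had to be shown here is that equality can be built from self-dual data.

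Jacqmin \cite{Jac18,Jac20} used Barr's method to embed regular Mal'tsev and protomodular categories in powers of categories of many-sorted partial algebras. Section~\ref{secE} follows him in working with pro-objects. The tower of Lemma~\ref{lemW} is what allows us to have total operations and to preserve joins, as the language requires.

It is shown in \cite{DJN26} that a category which has a noetherian form has one with modular lattices and the same embeddings and projections. Such a form need not have the same exact sequences. For ordinary groups, a modular form satisfying Axioms 1--7 cannot have them: by Corollary~\ref{corC} it would satisfy the diagram lemma which was refuted in the proof of Corollary~\ref{corL}. So one cannot make both laws hold for groups by enlarging the notion of a subgroup while keeping these axioms and the exact sequences. For rings without identity one can, by taking additive subgroups.

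Finally, we point out the limits of our results. Corollary~\ref{corC} describes the theorems common to all group-like structures, and we make no claim of completeness for ordinary groups alone. The representations in Theorem~\ref{thmE} are in general not full, and they need not reflect normality. Theorem~\ref{thmN} is proved only for finite groups. Its conditions can fail, since P\'alfy and Szab\'o \cite{PS95} found an identity true for abelian groups and false for the normal subgroups of a finite group. We do not know whether its analogue holds for every semi-abelian variety whose lattices of normal subobjects are not all distributive.

\end{document}
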